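\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^{mn-1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ff}{\vec f\,}
\newcommand{\yy}{\vec y}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Optimal kernel conditions]{Optimal kernel conditions for multilinear rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

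\begin{abstract}
Rough $m$-linear homogeneous singular integrals are known to map $L^2\times\cdots\times L^2$ to $L^{2/m}$ when the kernel lies in $L^q$ of the sphere for some $q>2-2/m$. We prove that for $m\ge3$ the Lorentz space $L^{2-2/m,\,2/m}$ suffices and that it is the largest rearrangement invariant class with this property. For general $L^{p_1}\times\cdots\times L^{p_m}\to L^p$ bounds with $p<1$ we find the optimal rearrangement invariant class outside a null set of exponents, and the exact threshold in the Zygmund scale for all exponents. For $p>1$ we show that the Hardy space $H^1$ of the sphere suffices, and that this fails for $p=1$ in dimensions two and higher. The positive results hold for maximal truncations.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

A basic problem about homogeneous singular integrals is to decide how large the kernel may be on the unit sphere. Let $m\ge2$ and $n\ge1$, and let $\Om\in L^1(\Sph)$ have integral zero with respect to the normalized surface measure $\sigma$. We write $\yy=(y_1,\dots,y_m)\in(\R^n)^m$, $\yy\,'=\yy/|\yy|$, and $K(\yy)=\Om(\yy\,')|\yy|^{-mn}$. For Schwartz functions $\ff=(f_1,\dots,f_m)$ on $\R^n$ set
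\begin{align*}
\LL_\Om(\ff)(x)&:=\mathrm{p.v.}\int K(\yy)\prod_{j=1}^mf_j(x-y_j)\,d\yy,\\
\LL^*_\Om(\ff)(x)&:=\sup_{0<\ep<R}\Big|\int_{\ep<|\yy|<R}K(\yy)\prod_{j=1}^mf_j(x-y_j)\,d\yy\,\Big|.
\end{align*}
We study these operators from $L^{p_1}\times\cdots\times L^{p_m}$ to $L^p$, where always
\[
1<p_1,\dots,p_m<\infty,\qquad 1/p=1/p_1+\cdots+1/p_m .
\]

In the linear theory, Calder\'on and Zygmund \cite{CZ} obtained $L^p$ bounds for $\Om\in L\log L$. The larger space $H^1$ was reached by Connett \cite{Con} and by Ricci and Weiss \cite{RW}; see also Coifman and Weiss \cite{CW}. The bilinear problem goes back to Coifman and Meyer \cite{CM}, and bounded $\Om$ were first treated by Grafakos, He, and Honz\'ik \cite{GHH}. For general $m$, Grafakos, He, Honz\'ik, and Park \cite[Theorem 1.2]{GHHP} proved the initial estimate $L^2\times\cdots\times L^2\to L^{2/m}$ for $\Om\in L^q$ with $q>2m/(m+1)$. After further work in \cite{GHHP2}, the optimal open range was found by Dosidis and Slav\'ikov\'a \cite{DS} for $\LL_\Om$ and by Park \cite[Theorem 1]{Park} for $\LL_\Om^*$.

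\begin{thmA}[\cite{DS,Park}]
Let $1<\tilde q<\infty$ and suppose that
\begin{equation}\label{open}
\sum_{j\in I}\frac1{p_j}<1+\frac{|I|-1}{\tilde q\,'}\qquad\text{for all nonempty } I\subset\{1,\dots,m\}.
\end{equation}
Then $\|\LL^*_\Om(\ff)\|_{L^p}\lesssim\|\Om\|_{L^{\tilde q}}\prod_j\|f_j\|_{L^{p_j}}$ for all $\Om\in L^{\tilde q}(\Sph)$ with integral zero.
\end{thmA}

If $p\ge1$, every $\tilde q>1$ is allowed. Logarithmic conditions were given in \cite{DPS,Haar,DX}, and Cen \cite{Cen1} recently showed that $L\log L$ is sufficient and is the best Orlicz space. If $p<1$, condition \eqref{open} says that $\tilde q$ exceeds the critical exponent
\begin{equation}\label{defq}
q:=\max_{|I|\ge2}\ \frac{|I|-1}{\sum_{j\in I}1/p_j'}\in(1,\infty).
\end{equation}
For $\Om\in L^q$ the strong type estimate can fail \cite[Proposition 3]{DS}, while Cen \cite{Cen2} proved that the estimate into $L^{p,\infty}$ holds when $n\ge2$. This leaves open which kernels at the critical exponent give strong type bounds.

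Our first result answers this question for the initial estimate of \cite{GHHP}.

\begin{thm}\label{thm1}
Let $m\ge3$. If $\Om\in L^{2-2/m,\,2/m}(\Sph)$ has integral zero, then
\[
\|\LL_\Om^*(f_1,\dots,f_m)\|_{L^{2/m}(\R^n)}\lesssim\|\Om\|_{L^{2-2/m,\,2/m}(\Sph)}\prod_{j=1}^m\|f_j\|_{L^2(\R^n)}.
\]
Conversely, for every integrable $\Om_0\notin L^{2-2/m,\,2/m}(\Sph)$ there is an odd function $\Om$, with $|\Om|$ and $|\Om_0|$ equimeasurable, such that $\LL_\Om$ is not bounded from $L^2\times\cdots\times L^2$ to $L^{2/m}$.
\end{thm}

This is the case $p_1=\cdots=p_m=2$ of parts (a) and (b) of the next theorem.

\begin{thm}\label{thm2}
Let $p<1$, let $q$ be given by \eqref{defq}, and set
\[
J:=\{j:p_j\le q'\},\qquad \frac1r:=\sum_{j\in J}\frac1{p_j}.
\]
\begin{enumerate}
\item[(a)] If no $p_j$ equals $q'$, then for $X=L^{q,r}(\Sph)$ and all $\Om\in X$ with integral zero,
\begin{equation}\label{main}
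\|\LL_\Om^*(\ff)\|_{L^p}\lesssim\|\Om\|_{X}\prod_{j=1}^m\|f_j\|_{L^{p_j}}.
\end{equation}
\item[(b)] For every $\Om_0\in L^1\setminus L^{q,r}$ there is an odd $\Om$, with $|\Om|$ and $|\Om_0|$ equimeasurable, such that $\LL_\Om$ is unbounded.
\item[(c)] Estimate \eqref{main} holds for $X=L^q(\log L)^\alpha$ if $\alpha>(q-1)|J|$. If $\alpha\le(q-1)|J|$, then $\LL_\Om$ is unbounded for some odd $\Om$ in this space.
\item[(d)] If some $p_j$ equals $q'$, then $\LL_\Om$ is unbounded for some odd $\Om\in\bigcap_{s>0}L^{q,s}$.
\end{enumerate}
\end{thm}

Parts (b) and (c) hold for all exponents with $p<1$, and (d) shows that the hypothesis in (a) cannot be dropped. That hypothesis is automatic if $m=2$ or if all $p_j$ are equal, and then $r=p$. At the point $(2,\dots,2)$ the condition in (c) reads $\alpha>m-2$. For $n\ge2$, another route to (a) with $L^{q,p}$ in place of $L^{q,r}$ is to interpolate the weak type bounds of \cite{Cen2}, letting $q$ vary. That space is optimal only if $J=\{1,\dots,m\}$. Our proof does not use those bounds and includes $n=1$.

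We turn to $p>1$, where one has to leave the Orlicz scale to improve on \cite{Cen1}. An atom is a function $\mathfrak a$ on $\Sph$ with integral zero which, for some $0<\varrho\le2$, is supported in a cap $\{|\theta-\theta_0|\le\varrho\}$ and bounded by $\varrho^{1-mn}$. The elements of $H^1(\Sph)$ with integral zero are the sums $\sum c_i\mathfrak a_i$ of atoms with $\sum|c_i|<\infty$, normed by the infimum of $\sum|c_i|$; see \cite{CW}. Recall that $L\log L\subsetneq H^1$.

\begin{thm}\label{thm3}
If $p>1$, then \eqref{main} holds for $X=H^1(\Sph)$. If $p=1$ and $n\ge2$, then $\LL_\Om$ is unbounded for some $\Om\in H^1(\Sph)$ with integral zero.
\end{thm}

For $m=2$ and $n=1$, kernels in $H^1$ can be handled through uniform bounds for the bilinear Hilbert transforms \cite{DGHST,DX}. For $m=2$, odd integrable kernels are covered by the recent bounds for the triangular Hilbert transform \cite{LLWW}. The proof of Theorem \ref{thm3} uses neither tool.

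We write $K$ as an average of dilates of a compactly supported function $k$, and then use two arguments. (I) If $k$ is bounded, has integral zero, and lives on a ball of fixed radius, we obtain a bound that does not depend on the center of the ball; see Proposition \ref{prop1}. The frequency decomposition is of the type introduced in \cite{DR}. The use of radial averaging to avoid the losses of shifted square functions appears in \cite{Cen1}. (II) For $p<1$ we remove terms that are small by Theorem A and dominate the remainder by a positive operator, which reduces to a linear one; see Proposition \ref{prop2}. We sum its scales without loss by Seeger's microlocal decomposition \cite{Seeger}. As in \cite{DS,Cen1}, the counterexamples for $p<1$ use kernels concentrated near a diagonal.

\subsection*{Notation}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on dimensions, exponents, and fixed auxiliary functions. The letters $c,\delta$ denote small positive constants of the same kind. The uncentered Hardy--Littlewood maximal operator is $\MM$, and $\MM_sf:=(\MM|f|^s)^{1/s}$. For $v\in\R^n$ let $\MM^vf(x):=\sup_{R>0}\frac1{2R}\int_{-R}^R|f(x-tv)|\,dt$; this operator is bounded on $L^s$, $s>1$, uniformly in $v$. The decreasing rearrangement of $g$ is $g^*$, and
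\begin{equation}\label{lorentz}
\|g\|_{L^{q,r}}^r:=\int_0^\infty\big(t^{1/q}g^*(t)\big)^r\frac{dt}t\approx\sum_{i\in\Z}\big(2^i|\{2^i<|g|\le2^{i+1}\}|^{1/q}\big)^r .
\end{equation}
The space $L^q(\log L)^\alpha$ is defined by $\int|\Om|^q\log^\alpha(e+|\Om|)\,d\sigma<\infty$ and carries the Luxemburg norm. Finally, $\osc(i_1,\dots,i_l):=\max_j i_j-\min_j i_j$.

\section{Estimates for averages of dilates}\label{sec2}

For a compactly supported integrable function $k$ on $(\R^n)^m$ define
\begin{gather*}
A_t^k(\ff)(x):=\int k(\yy)\prod_{j=1}^mf_j(x-ty_j)\,d\yy,\qquad T^k_\ga:=\int_{2^\ga}^{2^{\ga+1}}A^k_t\,\frac{dt}t,\\
T_*^k(\ff):=\sup_{\ga_1\le\ga_2}\Big|\sum_{\ga=\ga_1}^{\ga_2}T_\ga^k(\ff)\Big|,\qquad \Om[k](\theta):=\int_0^\infty k(\tau\theta)\tau^{mn-1}d\tau .
\end{gather*}
For $\omega\ge0$ on $\Sph$ let
\[
\NN_\omega(\ff)(x):=\sup_{R>0}\int_{R<|\yy|<2R}\frac{\omega(\yy\,')}{|\yy|^{mn}}\prod_{j=1}^m|f_j(x-y_j)|\,d\yy .
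\]
The kernel of $\int_{t_1}^{t_2}A_t^k\,dt/t$ is
\begin{equation}\label{kernel}
|\yy|^{-mn}\int_{|\yy|/t_2}^{|\yy|/t_1}k(\tau\yy\,')\tau^{mn-1}d\tau .
\end{equation}
Suppose that $k$ is supported in an annulus $R_0\le|\yy|\le8R_0$. Then \eqref{kernel} equals $\Om[k](\yy\,')|\yy|^{-mn}$ for $8R_0t_1\le|\yy|\le R_0t_2$, vanishes unless $R_0t_1\le|\yy|\le8R_0t_2$, and is bounded by $\Om[|k|](\yy\,')|\yy|^{-mn}$. Consequently, we have pointwise
\begin{equation}\label{compare}
\LL^*_{\Om[k]}\le T_*^k+C\NN_{\Om[|k|]},\qquad T_*^k\le\LL^*_{\Om[k]}+C\NN_{\Om[|k|]} .
\end{equation}

Let $\mathbb A:=\{1/2\le|\yy|\le4\}$. Subtracting the mean of $\omega$ gives
\[
\NN_\omega(\ff)\le\LL^*_{\omega-\|\omega\|_{L^1}}(|f_1|,\dots,|f_m|)+C\|\omega\|_{L^1}\prod_j\MM f_j .
\]
Thus, if $k$ is bounded, supported in $\mathbb A$, and has integral zero, Theorem A and \eqref{compare} yield
\begin{equation}\label{sub}
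\|T^k_*(\ff)\|_{L^p}\lesssim\|k\|_{L^{\tilde q}}\prod_j\|f_j\|_{L^{p_j}}\qquad\text{whenever \eqref{open} holds.}
\end{equation}
By density and Fatou's lemma this is valid for all $f_j\in L^{p_j}$.

\begin{prop}\label{prop1}
Let $\ep>0$. Suppose that $|k|\le1$ and that
\begin{equation}\label{lip}
\Big|\int k\,h\Big|\le\ep\|\nabla h\|_{L^\infty}\qquad\text{for all } h\in C^1((\R^n)^m).
\end{equation}
Assume one of the following:
\begin{enumerate}
\item[(i)] $p>1$, and $k$ is supported in a ball of radius $4$ with arbitrary center;
\item[(ii)] $k$ is supported in $\mathbb A$.
\end{enumerate}
Then $\|T_*^k(\ff)\|_{L^p}\lesssim\ep^\delta\prod_j\|f_j\|_{L^{p_j}}$ for some $\delta>0$ depending only on the exponents.
\end{prop}

For the second proposition let $p<1$ and put $u:=1/q'$. By \eqref{defq},
\begin{equation}\label{facet}
\sum_{j\in I}\Big(\frac1{p_j}-u\Big)\le1-u\qquad\text{for all } I,
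\end{equation}
with equality for some $I$. Hence equality holds for $\{j:p_j<q'\}$ and for $J$, since these sets maximize the left-hand side. We label the indices so that $\{j:p_j<q'\}=\{1,\dots,a\}$. Then $a\ge2$, because all $p_j>1$, and
\begin{equation}\label{r0}
\frac1{r_0}:=\sum_{j=1}^a\frac1{p_j}=1+(a-1)u=\frac1q+au,\qquad\quad \frac1r=\frac1q+|J|u .
\end{equation}
In particular $r_0<1$. For $1<s<\infty$ let
\[
k_{[s]}(y_1,\dots,y_a):=\|k(y_1,\dots,y_a,\cdot\,)\|_{L^{s'}((\R^n)^{m-a})},
\]
with $k_{[s]}:=|k|$ if $a=m$.

\begin{prop}\label{prop2}
Let $p<1$ and let $L,N$ be positive integers. Suppose that $k$ is supported in $\mathbb A$, has integral zero, and satisfies
\begin{equation}\label{hyp}
\|k\|_{L^1}\le2^{-(q-1)N/2},\quad\|k\|_{L^q}\le1,\quad\|k\|_{L^\infty}\le2^N,\quad\|\nabla k\|_{L^\infty}\le2^{LN}.
\end{equation}
Let $s>1$ satisfy $s<p_j$ for all $j>a$. Given $f_j\in L^{p_j}$, there are functions $U,V\ge0$ such that
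\[
T_*^k(\ff)\le U+V\prod_{j>a}\MM_sf_j,
\]
\[
\|U\|_{L^p}\lesssim2^{-\delta N}\prod_{j=1}^m\|f_j\|_{L^{p_j}},\qquad
\|V\|_{L^{r_0}}\lesssim\big(\|k_{[s]}\|_{L^{q,r_0}}+2^{-N}\big)\prod_{j=1}^a\|f_j\|_{L^{p_j}} .
\]
The constants may depend on $L$, but not on $N$ or $s$.
\end{prop}

Both propositions are proved in the next section.

\section{Proofs of Proposition \ref{prop1} and Proposition \ref{prop2}}

Each proof rests on a lemma about positive operators. We first note that, for $p>1$,
\begin{equation}\label{rot}
\Big\|\sup_{R>0}\int_R^{2R}\prod_{j=1}^m|f_j(\cdot-tv_j)|\,\frac{dt}t\Big\|_{L^p}\lesssim\prod_{j=1}^m\|f_j\|_{L^{p_j}}
\end{equation}
uniformly in $v_j\in\R^n$. Indeed, by H\"older's inequality the supremum is at most a constant times $\prod_j(\MM^{v_j}|f_j|^{p_j/p})^{p/p_j}$.

\begin{lm}\label{lem1}
Let $p>1$, $p_0:=p'$, and let $j_1\ne j_2$ belong to $\{0,\dots,m\}$. Given functions $g_{j,\ga}\ge0$, put $G_j:=(\sum_\ga g_{j,\ga}^2)^{1/2}$ for $j=j_1,j_2$, and $G_j:=\sup_\ga g_{j,\ga}$ otherwise. Then, uniformly in $v_0,\dots,v_m\in\R^n$,
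\[
\sum_{\ga\in\Z}\int_{2^\ga}^{2^{\ga+1}}\!\!\int_{\R^n}\prod_{j=0}^mg_{j,\ga}(x-tv_j)\,dx\,\frac{dt}t\lesssim\prod_{j=0}^m\|G_j\|_{L^{p_j}} .
\]
\end{lm}

\begin{proof}
Evaluating each function of index $j$ at $x-tv_j$, and reading $0/0$ as $0$, we have
\[
2g_{j_1,\ga}\,g_{j_2,\ga}\le\frac{g_{j_1,\ga}^2}{G_{j_1}}G_{j_2}+\frac{g_{j_2,\ga}^2}{G_{j_2}}G_{j_1}.
\]
After the translation $x\mapsto x+tv_{j_1}$, the first term contributes at most
\[
\int_{\R^n}G_{j_1}(x)\,\sup_{R>0}\int_R^{2R}\prod_{j\ne j_1}G_j\big(x-t(v_j-v_{j_1})\big)\frac{dt}t\,dx .
\]
Apply H\"older's inequality and \eqref{rot} with target exponent $p_{j_1}'>1$. The second term is symmetric.
\end{proof}

The next lemma is proved by the method of \cite{Seeger}. For our purposes it is essential that the $L^2$ estimate in its proof involves $\|\kappa\|_{L^1}\|\kappa\|_{L^\infty}$ rather than $\|\kappa\|_{L^\infty}^2$. Fix $\chi\in C_c^\infty((1/2,4))$ with $\chi\ge\one_{[1,2]}$. For $\kappa$ on $\R^n$ and $\ell>0$ let
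\[
\KK^\kappa_\ell g(x):=\iint\chi(t)\kappa(v)g(x-t\ell v)\,dv\,dt .
\]

\begin{lm}\label{lem2}
Let $\kappa\ge0$ be bounded and supported in $\{|v|\le8\}$. Let $Q$ range over disjoint dyadic cubes, of side lengths $\ell(Q)$, with $\sum|Q|\le M$. Let $\beta_Q\ge0$ be bounded and supported in $Q$, with $\int\beta_Q\le|Q|$. If $|F|\le\rho M$ and $\la\ge0$, then
\[
\int_F\sum_Q\KK^\kappa_{2^\la\ell(Q)}\beta_Q\lesssim M\big(\rho^{1/2}+2^{-\la/(6n+16)}\big)\max\big(\|\kappa\|_{L^1},\rho\|\kappa\|_{L^\infty}\big).
\]
\end{lm}

\begin{proof}
We may assume that there are finitely many cubes. Write $\beta_Q=d_Q\one_Q+\beta^0_Q$, where $0\le d_Q\le1$ and $\int\beta_Q^0=0$. The terms $d_Q\one_Q$ contribute at most
\[
C\int\kappa(v)\int_{\bigcup Q}\MM^v\one_F(z)\,dz\,dv\lesssim\|\kappa\|_{L^1}M^{1/2}(\rho M)^{1/2}.
\]

Let $\vartheta:=2^{-\la/(3n+8)}$ and let $\{\theta_\nu\}_{\nu\ge1}$ be a maximal $\vartheta$-separated subset of $\mathbb S^{n-1}$. Split $\kappa=\sum_{\nu\ge0}\kappa_\nu$ into disjointly supported pieces, where $\kappa_0$ lives on $|v|\le\vartheta$, and $\kappa_\nu$, $\nu\ge1$, lives where $|v|>\vartheta$ and $|v/|v|-\theta_\nu|\le\vartheta$. Put
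\[
H_\nu:=\sum_Q\KK^{\kappa_\nu}_{2^\la\ell(Q)}\beta_Q^0 .
\]

The convolution kernel of $\KK_\ell^{\kappa_\nu}$ has $L^1$ norm $\lesssim\|\kappa_\nu\|_{L^1}$, is bounded by $C\ell^{-n}\|\kappa\|_{L^\infty}$, and is supported in $\ell B_\nu$. Here $B_\nu$ is a box centered at the origin with all sides at least $\vartheta$, with $|B_0|\lesssim\vartheta^n$ and $|B_\nu|\lesssim\vartheta^{n-1}$ for $\nu\ge1$. If $\ell'=2^\la\ell(Q')\le\ell=2^\la\ell(Q)$, it follows that
\[
\big|\langle\KK_\ell^{\kappa_\nu}\beta_Q^0,\KK_{\ell'}^{\kappa_\nu}\beta_{Q'}^0\rangle\big|\lesssim\ell^{-n}\|\kappa\|_{L^\infty}\|\kappa_\nu\|_{L^1}|Q||Q'| .
\]
Since $\ell(Q)\le\vartheta\ell$, this pairing vanishes unless $Q'\subset c_Q+C\ell B_\nu$, where $c_Q$ is the center of $Q$. Summing first in $Q'$ and then in $Q$, we get
\[
\|H_\nu\|_{L^2}^2\lesssim|B_\nu|\,\|\kappa\|_{L^\infty}\|\kappa_\nu\|_{L^1}M .
\]
Take a smooth $\phi$ with $\one_{[-1,1]}\le\phi\le\one_{[-2,2]}$. For $\nu\ge1$ let $\Pi_\nu$ be the multiplier operator with symbol $\phi(\langle\theta_\nu,\xi\rangle/(2\vartheta|\xi|))$. At each $\xi\neq0$ at most $C\vartheta^{2-n}$ of these symbols are nonzero. (If $n=1$, they all vanish when $\vartheta<1/4$.) By Plancherel's identity,
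\begin{equation}\label{L2part}
\Big\|H_0+\sum_{\nu\ge1}\Pi_\nu H_\nu\Big\|_{L^2}^2\lesssim\vartheta\,\|\kappa\|_{L^\infty}\|\kappa\|_{L^1}M .
\end{equation}

To estimate the remainder, fix $Q$ and $\nu\ge1$, and rescale so that $2^\la\ell(Q)=1$. The symbol of $(I-\Pi_\nu)\KK_1^{\kappa_\nu}$ is $\int\kappa_\nu(v)\mathfrak m_v(\xi)\,dv$, where
\[
\mathfrak m_v(\xi)=\Big(1-\phi\Big(\frac{\langle\theta_\nu,\xi\rangle}{2\vartheta|\xi|}\Big)\Big)\wh\chi(\langle v,\xi\rangle).
\]
On the support of $\mathfrak m_v$ we have $|\langle v,\xi\rangle|\ge\vartheta^2|\xi|$. Hence, for $0\le l\le n+1$,
\[
|\xi|^l|\nabla^l\mathfrak m_v(\xi)|\lesssim(\vartheta^{-1}+|\xi|)^{l}(1+\vartheta^2|\xi|)^{-n-3}\lesssim\vartheta^{-3n-7}(1+|\xi|)^{-2}.
\]
The smooth piece of $\mathfrak m_v$ at $|\xi|\approx2^i$ therefore has a kernel whose gradient has $L^1$ norm $\lesssim\vartheta^{-3n-7}2^i(1+2^i)^{-2}$. These bounds are summable over $i\in\Z$. As $\beta_Q^0$ has integral zero and $\ell(Q)=2^{-\la}$, we obtain
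\[
\|(\mathfrak m_v\wh{\beta_Q^0})^\vee\|_{L^1}\lesssim\vartheta^{-3n-7}2^{-\la}\|\beta_Q^0\|_{L^1}=\vartheta\|\beta_Q^0\|_{L^1}.
\]
Thus $\sum_{\nu\ge1}\|(I-\Pi_\nu)H_\nu\|_{L^1}\lesssim\vartheta\|\kappa\|_{L^1}M$. The lemma follows from this, \eqref{L2part}, and the Cauchy--Schwarz inequality on $F$.
\end{proof}

\subsection{Proof of Proposition \ref{prop1}}
Assume (i). By monotone convergence we may restrict $\ga$ to a finite interval. We linearize the supremum by measurable functions $\ga_1(x)\le\ga_2(x)$. For $f_0\in L^{p_0}$, $p_0=p'$, put $f_{0,\ga}:=f_0\one_{\{\ga_1\le\ga\le\ga_2\}}$. Also put $f_{j,\ga}:=f_j$ for $j\ge1$, and $y_0:=0$. We must estimate the multilinear form
\[
\Lambda:=\int k(\yy)\sum_\ga\int_{2^\ga}^{2^{\ga+1}}\!\!\int_{\R^n}\prod_{j=0}^mf_{j,\ga}(x-ty_j)\,dx\,\frac{dt}t\,d\yy .
\]

Let $P_l$ have symbol $\phi(2^{-l}|\xi|)$, with $\phi$ as above. For $g_j\in L^{p_j}$ we have the telescoping identity
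\[
\int\prod_{j=0}^mg_j=\sum_{l\in\Z}\sum_{j_1=0}^m\int(P_l-P_{l-1})g_{j_1}\prod_{j<j_1}P_{l-1}g_j\prod_{j>j_1}P_lg_j .
\]
Split each factor with $j\ne j_1$ into $P_{l-l_0}g_j$ and a remainder, where $2^{l_0}>4m$. The term with no remainder has integral zero, by Fourier support. So $\int\prod g_j$ is a sum of boundedly many series $\sum_l\int\prod_jS^j_lg_j$. In each of them $S_l^j$ has symbol $\psi_j(2^{-l}\xi)$ with $\psi_j\in C_c^\infty(\R^n)$, and $\psi_{j_1},\psi_{j_2}$ vanish near the origin for two indices $j_1\ne j_2$. We apply this inside $\Lambda$ with $l=\mu-\ga$. It suffices to bound $\sum_{\mu\in\Z}|\Lambda_\mu|$, where $\Lambda_\mu:=\int k\,h_\mu$ and
\[
h_\mu(\yy):=\sum_\ga\int_{2^\ga}^{2^{\ga+1}}\!\!\int_{\R^n}\prod_{j=0}^mg_{j,\ga}(x-ty_j)\,dx\,\frac{dt}t,\qquad g_{j,\ga}:=S^j_{\mu-\ga}f_{j,\ga}.
\]

We have $\sup_\ga|g_{j,\ga}|\lesssim\MM f_j$ for every $j$, and
\begin{equation}\label{sq}
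\Big\|\Big(\sum_\ga|g_{j,\ga}|^2\Big)^{1/2}\Big\|_{L^s}\lesssim\|f_j\|_{L^s},\qquad j\in\{j_1,j_2\},\quad1<s<\infty .
\end{equation}
For $j\ge1$ this is the Littlewood--Paley inequality. For $j=0$ it follows by duality from
\[
\Big\|\sup_{l_1\le l_2}\Big|\sum_{l=l_1}^{l_2}(S_l^0)^*G_l\Big|\Big\|_{L^{s'}}\lesssim\Big\|\Big(\sum_l|G_l|^2\Big)^{1/2}\Big\|_{L^{s'}} .
\]
To see the latter, restrict $l$ to a residue class modulo a large constant. Every partial sum is then obtained from the full sum by an operator $P_{l'}-P_{l''}$, so it is dominated by the maximal function of the full sum. The Littlewood--Paley inequality bounds the full sum.

Lemma \ref{lem1} now gives $\|h_\mu\|_{L^\infty}\lesssim\prod_{j=0}^m\|f_j\|_{L^{p_j}}$. A derivative in $y_j$ multiplies $\psi_j$ by a linear function and produces the factor $t2^{\mu-\ga}\approx2^\mu$. So the same bound holds for $2^{-\mu}\nabla h_\mu$, and by \eqref{lip},
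\begin{equation}\label{low}
|\Lambda_\mu|\lesssim\min(1,\ep2^\mu)\prod_{j=0}^m\|f_j\|_{L^{p_j}} .
\end{equation}

Next we prove decay in $\mu$. One of $j_1,j_2$ is nonzero, say $j_1=1$. Fix $(y_2,\dots,y_m)$, which ranges over a ball of radius $4$, and let $\kappa:=k(\cdot,y_2,\dots,y_m)$. For a unit vector $\theta$, the function $\tau\mapsto\wh\kappa(\tau\theta)$ is the Fourier transform of a function bounded by $C$ and supported in an interval of length $8$. Therefore
\[
\int_{2^\ga}^{2^{\ga+1}}|\wh\kappa(t\xi)|^2\frac{dt}t\lesssim(2^\ga|\xi|)^{-1},
\]
regardless of where the support of $\kappa$ is located. Since $2^\ga|\xi|\approx2^\mu$ on the support of $\wh{g_{1,\ga}}$,
\[
\int_{2^\ga}^{2^{\ga+1}}\Big\|\int\kappa(y_1)g_{1,\ga}(\cdot-ty_1)\,dy_1\Big\|_{L^2}\frac{dt}t\lesssim2^{-\mu/2}\|g_{1,\ga}\|_{L^2}.
\]
The Cauchy--Schwarz inequality in $x$ and $\ga$, together with \eqref{sq}, yields
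\[
|\Lambda_\mu|\lesssim2^{-\mu/2}\|f_{j_1}\|_{L^2}\|f_{j_2}\|_{L^2}\prod_{j\ne j_1,j_2}\|f_j\|_{L^\infty}.
\]
Estimate \eqref{low} holds in the whole open simplex of exponents. Multilinear interpolation thus gives $|\Lambda_\mu|\lesssim2^{-c\mu}\prod_j\|f_j\|_{L^{p_j}}$. Since $\sum_\mu\min(\ep2^\mu,2^{-c\mu})\lesssim\ep^{c/(1+c)}$, case (i) is proved.

In case (ii), $k$ has integral zero by \eqref{lip}. Taking $\tilde q$ large in \eqref{sub}, we see that $T_*^k$ has norm $O(1)$ for every tuple in $(1,\infty)^m$. By (i) it has norm $O(\ep^\delta)$ at $(2m,\dots,2m)$. Multilinear complex interpolation of the linearized operators, which allows target exponents below one \cite[Section 7.2]{MFA}, completes the proof. \qed

\subsection{Proof of Proposition \ref{prop2}}
Write $W:=\prod_{j>a}\MM_sf_j$ and $D:=\|k_{[s]}\|_{L^{q,r_0}}+2^{-N}$.

\smallskip
\emph{Step 1: reduction to functions of one size.}
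Using the sets $\{f_j^*(2^i)<|f_j|\le f_j^*(2^{i-1})\}$, write
\[
f_j=\sum_{i\in\Z}c_{j,i}2^{-i/p_j}f_{j,i},\qquad c_{j,i}\ge0,\qquad\|\{c_{j,i}\}_i\|_{\ell^{p_j}}\lesssim\|f_j\|_{L^{p_j}},
\]
where $|f_{j,i}|$ is at most the indicator of a set of measure at most $2^i$. Fix $\mathbf i=(i_1,\dots,i_a)$. Put $h_j:=f_{j,i_j}$ and $w_j:=2^{i_j}$, so that $|h_j|\le\one_{F_j}$ with $|F_j|\le w_j$. We shall show, for some $\ep>0$, that
\[
T_*^k(h_1,\dots,h_a,f_{a+1},\dots,f_m)\le U_{\mathbf i}+V_{\mathbf i}W,
\]
where
\begin{align}
\|U_{\mathbf i}\|_{L^p}^p&\lesssim2^{-\delta Np}\prod_{j\le a}w_j^{p/p_j}\sum_{i_{a+1},\dots,i_m}2^{-\ep p\osc(i_1,\dots,i_m)}\prod_{j>a}c_{j,i_j}^p,\label{U}\\
\|V_{\mathbf i}\|_{L^{r_0}}&\lesssim D\,2^{-\ep\osc(i_1,\dots,i_a)}\prod_{j\le a}w_j^{1/p_j}.\label{V}
\end{align}
This suffices. Indeed, multiply by $\prod_{j\le a}c_{j,i_j}w_j^{-1/p_j}$ and sum in $\mathbf i$, using the subadditivity of $\|\cdot\|_{L^p}^p$ and $\|\cdot\|_{L^{r_0}}^{r_0}$. For fixed differences $i_j-i_1$ apply H\"older's inequality in $i_1$, and then sum the geometric series in the differences.

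We may assume that all $F_j$ have positive measure. After relabeling the first $a$ indices, we may also assume $w_1\le\cdots\le w_a$. Let $w:=w_2\cdots w_a$. By \eqref{r0},
\[
w_1w^u=\prod_{j=1}^aw_j^{1/p_j}\prod_{j=2}^a(w_1/w_j)^{1/p_j-u}.
\]
As $1/p_j>u$ for $j\le a$, estimate \eqref{V} will follow from
\begin{equation}\label{V2}
\|V_{\mathbf i}\|_{L^{r_0}}\lesssim D\,w_1w^u .
\end{equation}

\emph{Step 2: Calder\'on--Zygmund decompositions.}
Let $\eta:=1/(4m)$. For integers $l\ge0$ set
\[
M_l:=2^{l+\eta N}w_a,\quad\rho_j:=\frac{w_j}{M_l},\quad R_l:=\rho_2\cdots\rho_a,\quad O_l:=\bigcup_{j\le a}\{\MM\one_{F_j}>\rho_j\}.
\]
The numbers $\rho_j\le2^{-l-\eta N}$ depend on $l$. The open sets $O_l$ increase to $\R^n$, contain $F_1$ up to a null set, and satisfy $|O_l|\lesssim M_l$. Decompose $O_l$ into dyadic Whitney cubes $Q$, with $\operatorname{diam}Q\le\operatorname{dist}(Q,O_l^c)\le4\operatorname{diam}Q$. Then $|F_1\cap Q|\lesssim\rho_1|Q|$. Write $h_1=g_l+\sum_Qb_Q$, where $g_l$ equals the average of $h_1$ on each $Q$ and vanishes off $O_l$. The function $b_Q$ is supported in $Q$, has integral zero, and
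\[
|g_l|\le\min(1,C\rho_1),\quad\|g_l\|_{L^1}\le w_1,\quad\|b_Q\|_{L^1}\lesssim\rho_1|Q|,\quad\sum_Q\|b_Q\|_{L^1}\le2w_1 .
\]
We use this decomposition on $O_{l+1}\setminus O_l$, and define
\[
U_{\mathbf i}:=\one_{O_0}T_*^k(h_1,\dots,h_a,f_{a+1},\dots,f_m)+\sum_{l\ge0}T_*^k(g_l,h_2,\dots,h_a,f_{a+1},\dots,f_m).
\]

\emph{Step 3: proof of \eqref{U}.}
Expand the functions $f_j$, $j>a$, as well, and extend the notation $h_j,w_j$ to them. Suppose that $(t_1,\dots,t_m)\in(1,\infty)^m$ and $\tilde q$ satisfy \eqref{open}, and let $1/t=\sum1/t_j$. Condition \eqref{open} survives if we move a small amount $\ep$ from the reciprocal $1/t_j$ with the largest $w_j$ to the one with the smallest $w_j$. So \eqref{sub} gives
\begin{equation}\label{perturb}
\|T_*^k(g,h_2,\dots,h_m)\|_{L^t}\lesssim\|k\|_{L^{\tilde q}}\|g\|_{L^\infty}^{1/(2t_1')}2^{-\ep\osc(i_1,\dots,i_m)}\prod_{j=1}^mw_j^{1/t_j}
\end{equation}
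whenever $|g|\le1$ and $\|g\|_{L^1}\le w_1$.

For $g=g_l$ take $t_j=p_j$, and take $\tilde q>q$ with $1-q/\tilde q\le\eta/(4p_1')$. By \eqref{hyp}, $\|k\|_{L^{\tilde q}}\le2^{N(1-q/\tilde q)}$, and hence
\[
\|k\|_{L^{\tilde q}}\|g_l\|_{L^\infty}^{1/(2p_1')}\lesssim2^{-\eta N/(4p_1')}2^{-l/(2p_1')}.
\]
The $p$th powers of these bounds are summable in $l$.

For the term on $O_0$, take a small $\tau>0$ and set
\[
1/\tilde q=1/q+\tau,\qquad1/t_a=1/p_a-m\tau,\qquad t_j=p_j\quad(j\ne a).
\]
Then \eqref{open} holds. For sets $I$ containing $a$ this follows from \eqref{facet} and $|I|-1<m$. For the other sets \eqref{facet} is strict, because $1/p_a>u$, so it is enough to take $\tau$ small. Interpolation between the first two bounds in \eqref{hyp} gives $\|k\|_{L^{\tilde q}}\le2^{-qN\tau/2}\le2^{-N\tau/2}$. Passing from $L^t$ to $L^p(O_0)$ by H\"older's inequality costs
\[
|O_0|^{m\tau}\lesssim2^{N\tau/4}w_a^{m\tau}.
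\]
Thus \eqref{perturb} with $g=h_1$ gives the required bound with the gain $2^{-N\tau/4}$. This proves \eqref{U}.

\smallskip
\emph{Step 4: domination of the bad part.}
For $x\notin O_l$ the contribution of $\sum_Q b_Q$ is at most
\begin{equation}\label{bad}
\sum_Q\int_{\ell(Q)/4}^\infty\big|A_t^k(b_Q,h_2,\dots,h_a,f_{a+1},\dots,f_m)(x)\big|\frac{dt}t,
\end{equation}
since the integrand vanishes for $4t<\operatorname{dist}(x,Q)$. We shall bound \eqref{bad} by $CW(V_l'+V_l'')$ and take
\[
V_{\mathbf i}:=C\sum_{l\ge0}\one_{O_{l+1}\setminus O_l}(V_l'+V_l'').
\]
By \eqref{r0} we have $M_l^{1/r_0-1}=(w/R_l)^u$. So H\"older's inequality gives, for any $G\ge0$,
\begin{equation}\label{holder}
\|G\|_{L^{r_0}(O_{l+1}\setminus O_l)}\lesssim(w/R_l)^u\int_{O_l^c}G .
\end{equation}

Let $S:=(L+1)N$. For $t\ge2^S\ell(Q)$ we use the cancellation of $b_Q$, the bound on $\nabla k$, and $\MM\one_{F_j}(x)\le\rho_j$. They show that the integrand of \eqref{bad} is at most
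\[
C2^{LN}\frac{\ell(Q)}{t^{n+1}}\|b_Q\|_{L^1}\one_{\{|x-c_Q|\le Ct\}}R_l\,W(x).
\]
These scales therefore contribute at most $CWV_l'$, where $\int V_l'\lesssim2^{-N}w_1R_l$. Now use \eqref{holder} and $R_l\le2^{-l}$, and sum the $r_0$th powers in $l$. The contribution of the $V_l'$ to $\|V_{\mathbf i}\|_{L^{r_0}}$ is $\lesssim2^{-N}w_1w^u$.

For the remaining scales we apply H\"older's inequality in $y_{a+1},\dots,y_m$. This produces the factor $CW(x)$ and replaces $k$ by $k_{[s]}$. Let $E_\nu:=\{2^\nu<k_{[s]}\le2^{\nu+1}\}$. We can take $V_l'':=\sum_{\nu\in\Z}2^\nu\sum_{\la=-2}^{S-1}V_{l,\la}^{E_\nu}$, where, for a subset $E$ of the ball of radius $4$ about the origin in $(\R^n)^a$,
\[
V^E_{l,\la}(x):=\sum_Q\int_{2^\la\ell(Q)}^{2^{\la+1}\ell(Q)}\!\!\int_E|b_Q(x-ty_1)|\prod_{j=2}^a\one_{F_j}(x-ty_j)\,dy_1\cdots dy_a\frac{dt}t .
\]

\emph{Step 5: summation of the positive operators.}
Fix $E$ with $|E|>0$ and put $Z_\la:=\int_{O_l^c}V_{l,\la}^E$. We claim that, for $-2\le\la<S$,
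\begin{equation}\label{two}
Z_\la\lesssim w_1\min(|E|,R_l),\qquad Z_\la\lesssim2^{-c\la}w_1\max(|E|,R_l).
\end{equation}
Dropping the factors $\one_{F_j}$ gives $Z_\la\lesssim w_1|E|$. For $x\notin O_l$ we have
\begin{equation}\label{dens}
\int_{|y_j|\le4}\one_{F_j}(x-ty_j)\,dy_j\lesssim\rho_j,
\end{equation}
which gives $Z_\la\lesssim w_1R_l$. This proves the first bound, and also the second if $\la<0$.

Let $\la\ge0$. We now use \eqref{dens} only for $j\ge3$. The integral in $y_3,\dots,y_a$ is at most
\[
e(y_1,y_2):=\min\Big(\int\one_E\,dy_3\cdots dy_a,\ C\rho_3\cdots\rho_a\Big),
\]
where $e:=\one_E$ if $a=2$. The function $\kappa(v):=\int e(y_1,y_1-v)\,dy_1$ is supported in $|v|\le8$, and
\[
\|\kappa\|_{L^1}\le|E|,\qquad\rho_2\|\kappa\|_{L^\infty}\lesssim R_l .
\]
Extend the integration in $x$ to $\R^n$, translate $x$ by $ty_2$, and put $v=y_1-y_2$. We obtain
\[
Z_\la\le\int_{F_2}\sum_Q\KK^\kappa_{2^\la\ell(Q)}|b_Q| .
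\]
Apply Lemma \ref{lem2} with $\beta_Q=|b_Q|/(C\rho_1)$, $M=CM_l$, and $\rho=\rho_2$. Since $\rho_1M_l=w_1$ and $\rho_2\le2^{-\eta N}\le2^{-\eta\la/(L+1)}$, the second bound in \eqref{two} follows.

Let $\zeta:=\frac12\min(u,1-u)$. Take the geometric mean of the bounds \eqref{two} with weights $1-\zeta$ and $\zeta$, and sum in $\la$. This gives
\[
\sum_\la Z_\la\lesssim w_1|E|^{1/q}R_l^u\min\big(|E|/R_l,\ R_l/|E|\big)^\zeta .
\]
The numbers $R_l$ form a geometric sequence with ratio $2^{1-a}$. By \eqref{holder}, therefore,
\[
\sum_{l\ge0}\Big\|\sum_\la V_{l,\la}^E\Big\|_{L^{r_0}(O_{l+1}\setminus O_l)}^{r_0}\lesssim\big(|E|^{1/q}w_1w^u\big)^{r_0}.
\]
Take $E=E_\nu$, multiply by $2^{\nu r_0}$, and sum in $\nu$ using \eqref{lorentz}. This proves \eqref{V2} and the proposition. \qed

\section{Proof of Theorem \ref{thm2}}

We keep the notation $u,a,r_0$ and the labeling of Section \ref{sec2}.

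\subsection{The positive results}
Let $X$ be $L^{q,r}$ in case (a), and $L^q(\log L)^\alpha$ with $\alpha>(q-1)|J|$ in case (c). Put
\[
k[\Om](\yy):=(\log2)^{-1}\Om(\yy\,')|\yy|^{-mn}\one_{\{1\le|\yy|\le2\}}.
\]
By \eqref{compare}, $\LL_\Om^*\le T_*^{k[\Om]}+C\NN_{|\Om|}$. With $\Om':=|\Om|-\|\Om\|_{L^1}$, formula \eqref{kernel} also gives
\begin{align*}
\NN_{|\Om|}(\ff)&\lesssim\sup_\ga T_\ga^{k[|\Om|]}(|f_1|,\dots,|f_m|)\\
&\lesssim T_*^{k[\Om']}(|f_1|,\dots,|f_m|)+\|\Om\|_{L^1}\prod_j\MM f_j .
\end{align*}
Since $\|\Om'\|_X\lesssim\|\Om\|_X$, it is enough to estimate $T_*^{k[\Om]}(\ff)$ for $\Om\in X$ with integral zero and for bounded $f_j$ with $\|f_j\|_{L^{p_j}}=1$. We normalize $\|\Om\|_X$ to be a small constant, so that $\|\Om\|_{L^q}\le1$.

Let $\Om_1:=\Om\one_{\{|\Om|\le2\}}$, and for $N=2,4,8,\dots$ let $\Om_N:=\Om\one_{\{2^{N/2}<|\Om|\le2^N\}}$. Put $k^N:=k[\Om_N-\int\Om_Nd\sigma]$. Then $k[\Om]=\sum_Nk^N$ in $L^1$, so $T_*^{k[\Om]}\le\sum_NT_*^{k^N}$. The term $N=1$ is covered by \eqref{sub}. For $N\ge2$, a fixed multiple of $k^N$ satisfies the first three conditions in \eqref{hyp}.

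Let $\varphi_\ep$ be a standard mollifier supported in $|\yy|\le\ep$. For $\ep\le1/2$, the function $c2^{-N}(k^N-k^N*\varphi_\ep)$ satisfies the hypotheses of Proposition \ref{prop1}(ii). We choose $\ep=2^{-(L-1)N}$, with a large fixed integer $L$, and put $\tilde k^N:=k^N*\varphi_\ep$. Then
\[
\|T_*^{k^N-\tilde k^N}(\ff)\|_{L^p}\lesssim2^N\ep^\delta\le2^{-N},
\]
and a fixed multiple of $\tilde k^N$ satisfies all of \eqref{hyp}. Proposition \ref{prop2} gives
\begin{equation}\label{blocks}
\begin{gathered}
T_*^{k^N}(\ff)\le U_N+V_N\prod_{j>a}\MM_sf_j,\\
\|U_N\|_{L^p}\lesssim2^{-\delta N},\qquad\|V_N\|_{L^{r_0}}\lesssim\|\tilde k^N_{[s]}\|_{L^{q,r_0}}+2^{-N}.
\end{gathered}
\end{equation}
Clearly $\|\sum_NU_N\|_{L^p}\lesssim1$. The two cases differ in the choice of $s$.

\smallskip
\emph{Case} (a). Here $r_0=r$. Fix $s>q'$ with $s<p_j$ for all $j>a$. On functions supported in $|\yy|\le2$, the sublinear map $k\mapsto(k*\varphi_\ep)_{[s]}$ is bounded on $L^{s'}$ and on $L^\infty$, uniformly in $\ep$. As $s'<q$, it is bounded on $L^{q,r}$ by real interpolation. Using \eqref{lorentz}, we get
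\[
\Big\|\sum_NV_N\Big\|_{L^r}^r\lesssim\sum_N\big(\|\Om_N\|_{L^{q,r}}^r+2^{-Nr}\big)\lesssim1 .
\]
The factors $\MM_sf_j$ do not depend on $N$ and are bounded in $L^{p_j}$. H\"older's inequality finishes the proof of (a).

\smallskip
\emph{Case} (c). We let $s$ depend on $N$, as in Yano's extrapolation argument, by setting
\[
\frac1s=u+\frac1{2qN},\qquad\text{that is,}\qquad\frac1{s'}=\frac1q\Big(1-\frac1{2N}\Big).
\]
We have $\|\tilde k^N\|_{L^q}\lesssim N^{-\alpha/q}$ and $\|\tilde k^N\|_{L^\infty}\lesssim2^N$. Hence
\[
\|\tilde k^N_{[s]}\|_{L^q}\lesssim\|\tilde k^N_{[s]}\|_{L^{s'}}=\|\tilde k^N\|_{L^{s'}}\lesssim N^{-\alpha/q}.
\]
The function $\tilde k^N_{[s]}$ is supported in a fixed ball and has $O(N)$ dyadic levels above $2^{-N}$. By \eqref{lorentz}, H\"older's inequality, and \eqref{r0},
\[
\|\tilde k^N_{[s]}\|_{L^{q,r_0}}\lesssim N^{1/r_0-1/q}N^{-\alpha/q}+2^{-N}\lesssim N^{au-\alpha/q}.
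\]
The norm of $\MM_s$ on $L^{p_j}$ is at most $C((p_j/s)')^{1/s}$. This is $O(1)$ if $p_j>q'$. For the $|J|-a$ indices with $p_j=q'$ it equals $C(1+2quN)^{1/s}\lesssim N^u$. Thus the second term in \eqref{blocks} has $L^p$ quasinorm $\lesssim N^{|J|u-\alpha/q}$. The exponent is negative, since $qu=q-1$. Summing the $p$th powers over dyadic $N$ proves the positive part of (c).

\subsection{The counterexamples}
All our kernels have the form $\Om(\theta)=\omega(\theta)\operatorname{sgn}\langle\theta_1,e_1\rangle$, where $\omega\ge0$ is even and $\theta=(\theta_1,\dots,\theta_m)$. Fix a smooth $\Psi$ with $\one_{B(0,1/2)}\le\Psi\le\one_{B(0,1)}$, and put $\Psi_l:=\Psi(2^{-l}\cdot)$. Estimating on dyadic annuli and using Young's inequality for sequences, we have
\begin{equation}\label{bumps}
\Big\|\sum_lc_l2^{-ln/p_j}\Psi_l\Big\|_{L^{p_j}}\lesssim\|\{c_l\}\|_{\ell^{p_j}} .
\end{equation}
The balls $Y_i:=B(2^{i+2}e_1,2^i)$, $i\ge0$, are disjoint. For $l_1=0$ and $0\le l_2,\dots,l_m\le i$ define the symmetric set
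\[
E(i,\vec l\,):=\{\theta\in\Sph:|\theta_j-\theta_1|\le2^{l_j-i}\text{ for }2\le j\le m\}.
\]
Its measure is $\lesssim\prod_{j\ge2}2^{(l_j-i)n}$. We claim that if $f_1=\Psi$, $d_1=1$, and $f_j\ge d_j\Psi_{l_j}$ with $d_j\ge0$, then
\begin{equation}\label{lower}
\LL_\Om(\ff)(x)\gtrsim\Big(\inf_{E(i,\vec l\,)}\omega\Big)\prod_{j=1}^md_j2^{(l_j-i)n},\qquad x\in Y_i .
\end{equation}
Indeed, $\langle y_1,e_1\rangle\ge2^{i+1}$ on the support of $f_1(x-y_1)$, so the integrand is nonnegative. If $|x-y_j|\le2^{l_j-1}$ for all $j$, then $|\yy|\approx2^i$ and $\yy\,'\in E(i,\vec l\,)$. Integrating over these $\yy$ gives \eqref{lower}.

\smallskip
\emph{Proof of} (b). Let $\Delta(\theta):=\max_{j\in J}|\theta_j-\theta_1|$. Its level sets are null, as they lie in zero sets of nonzero quadratic forms. Therefore
\[
\omega(\theta):=\Om_0^*\big(\sigma\{\Delta\le\Delta(\theta)\}\big)
\]
is equimeasurable with $|\Om_0|$. Put $t_i:=2^{-in(|J|-1)}$. Then $\omega\ge\Om_0^*(Ct_i)$ on $\{\Delta\le2^{-i}\}$. Let $\beta_i:=t_i^{1/q}\Om_0^*(Ct_i)$, and choose
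\[
f_j:=\Psi\quad(j\in J),\qquad f_j:=\sum_{i=0}^N\beta_i^{r/p_j}2^{-in/p_j}\Psi_i\quad(j\notin J).
\]
Apply \eqref{lower} with $l_j=0$ for $j\in J$ and $l_j=i$ otherwise. Since $|J|-1/r=(|J|-1)/q$, we obtain $\LL_\Om(\ff)\gtrsim2^{-in/p}\beta_i^{r/p}$ on $Y_i$ for $i\le N$. If $\LL_\Om$ were bounded, \eqref{bumps} would give
\[
\Big(\sum_{i=0}^N\beta_i^r\Big)^{1/p}\lesssim\Big(\sum_{i=0}^N\beta_i^r\Big)^{1/p-1/r}\qquad\text{for all }N.
\]
Then $\sum_i\beta_i^r<\infty$, which means that $\Om_0\in L^{q,r}$. This is a contradiction.

\smallskip
\emph{Necessity in} (c). Take $\Om_0$ with
\[
\Om_0^*(t)=t^{-1/q}\big(\log(1/t)\log\log(1/t)\big)^{-1/r}\qquad\text{for small }t.
\]
It is not in $L^{q,r}$. Since $q/r>1$, it lies in $L^q(\log L)^\alpha$ for all $\alpha\le q/r-1$. By \eqref{r0}, $q/r-1=(q-1)|J|$, so (b) applies.

\smallskip
\emph{Proof of} (d). Let $p_b=q'$. Given $N$, for $1\le\nu\le N$ put
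\[
i=aN+\nu,\qquad l_j=0\ \ (j\le a),\qquad l_b=a\nu,\qquad l_j=i\ \ (j>a,\ j\ne b),
\]
and let $E_\nu:=E(i,\vec l\,)$. Each of these $N$ sets has measure $\lesssim2^{n(l_b-ai)}=2^{-na^2N}$. Thus
\[
\omega_N:=(N2^{-na^2N})^{-1/q}\one_{E_1\cup\cdots\cup E_N}
\]
is bounded in each $L^{q,s}$, uniformly in $N$. Take $f_j:=\Psi$ for $j\le a$, and
\[
f_j:=N^{-1/p_j}\sum_{\nu=1}^N2^{-l_jn/p_j}\Psi_{l_j}\qquad(j>a).
\]
By \eqref{bumps}, $\|f_j\|_{L^{p_j}}\lesssim1$. Suppose that $\omega\ge\omega_N$. Using $a-1/r_0=(a-1)/q$ and $p_b'=q$ in \eqref{lower}, we find on each of the $N$ balls $Y_i$ that
\begin{align*}
\LL_\Om(\ff)&\gtrsim(N2^{-na^2N})^{-1/q}\,N^{1/r_0-1/p}\,2^{-in/p}\,2^{n(l_b-ai)/q}\\
&=N^{au-1/p}2^{-in/p}.
\end{align*}
Hence the norm of $\LL_\Om$ is at least $cN^{au}$. Choose $N_1,N_2,\dots$ with $2^{-h}N_h^{au}\to\infty$, and put $\omega:=\sum_{h\ge1}2^{-h}\omega_{N_h}$. The coefficients decay geometrically, so $\omega\in L^{q,s}$ for every $s>0$. Since $\omega\ge2^{-h}\omega_{N_h}$ for all $h$, the operator $\LL_\Om$ is unbounded. \qed

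\section{Proof of Theorem \ref{thm3}}

\subsection{The case $p>1$}
An atomic decomposition converges in $L^1$, so $\LL_\Om^*(\ff)\le\sum_i|c_i|\LL^*_{\mathfrak a_i}(\ff)$. It suffices to bound $\LL^*_{\mathfrak a}$ uniformly for an atom $\mathfrak a$ with cap $\{|\theta-\theta_0|\le\varrho\}$. Put $R:=2/\varrho\ge1$ and
\[
k(\yy):=\Big(\int_R^{R+1}\tau^{mn-1}d\tau\Big)^{-1}\mathfrak a(\yy\,')\one_{\{R\le|\yy|\le R+1\}} .
\]
Then $\Om[k]=\mathfrak a$, $\Om[|k|]=|\mathfrak a|$, and $|k|\le1$. Moreover, $k$ has integral zero and is supported in the ball of radius $3$ about $R\theta_0$. So \eqref{lip} holds with a dimensional constant $\ep$, and Proposition \ref{prop1}(i) bounds $T_*^k$ uniformly. Polar coordinates, Minkowski's inequality, and \eqref{rot} show that $\NN_{|\mathfrak a|}$ has norm $\lesssim\|\mathfrak a\|_{L^1}\lesssim1$. The conclusion follows from \eqref{compare}.

\subsection{The case $p=1$, $n\ge2$}
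Suppose that $\LL_\Om$ is bounded for every $\Om\in H^1$ with integral zero. For Schwartz functions $f_0,\dots,f_m$, the functional $\Om\mapsto\int\LL_\Om(\ff)f_0$ is continuous on that space. By the uniform boundedness principle, the norm of $\LL_\Om$ is at most $C\|\Om\|_{H^1}$.

Fix a smooth $k$ with integral zero, supported in the unit ball of $(\R^n)^m$, such that $\wh k(te_2,0,\dots,0)\ne0$ for $1\le t\le2$. A partial derivative of a narrow bump will do. For $R\ge2$ let $k_R(\yy):=k(y_1-Re_1,\dots,y_m-Re_1)$. Then $\Om[k_R]$ is a bounded multiple of an atom whose cap has radius comparable to $1/R$.

Write $G_t:=A_t^k(\ff)$. For fixed Schwartz functions $f_j$, using $\int k=0$ when $t\le1$, we have
\begin{equation}\label{Gt}
|G_t(x)|\le C_{\vec f}\,\min(t,t^{-1})\big(1+|x|/(1+t)\big)^{-2}.
\end{equation}
Consider
\[
B_R(x):=\int_0^\infty A_t^{k_R}(\ff)(x)\frac{dt}t=\int_0^\infty G_t(x-tRe_1)\frac{dt}t .
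\]
By \eqref{kernel}, the kernel of $\int_\ep^\infty A_t^{k_R}dt/t$ differs from that of a truncation of $\LL_{\Om[k_R]}$ by a function of bounded $L^1$ norm supported in $|\yy|\lesssim\ep R$. Letting $\ep\to0$, we get $|B_R-\LL_{\Om[k_R]}(\ff)|\lesssim\prod_j|f_j|$. Hence $\|B_R\|_{L^1}\lesssim\prod_j\|f_j\|_{L^{p_j}}$, uniformly in $R$.

For $\tau>0$ and $x'\in\R^{n-1}$, estimate \eqref{Gt} implies that, as $R\to\infty$,
\[
RB_R(R\tau,x')=\int_0^\infty R\,G_t\big(R(\tau-t),x'\big)\frac{dt}t\longrightarrow\frac1\tau\int_\R G_\tau(x_1,x')\,dx_1 .
\]
Indeed, the range $|t-\tau|>\tau/2$ contributes $O(1/R)$. On the rest, dominated convergence applies after the substitution $x_1=R(\tau-t)$. Fatou's lemma now gives
\begin{equation}\label{false}
\begin{split}
\int_0^\infty\sup_{\xi\perp e_1}|\wh{G_\tau}(\xi)|\frac{d\tau}\tau&\le\int_0^\infty\!\!\int_{\R^{n-1}}\Big|\int_\R G_\tau(x_1,x')\,dx_1\Big|dx'\frac{d\tau}\tau\\
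&\lesssim\prod_j\|f_j\|_{L^{p_j}} .
\end{split}
\end{equation}

Choose a Schwartz function $\Phi$ with $\wh\Phi$ supported in the unit ball and $\int\Phi^m\ne0$. For a large fixed integer $l_0$ take
\[
f_1(x):=\Phi(x)\sum_{l=l_0+1}^{l_0+N}e^{2\pi i2^lx_2},\qquad f_2=\cdots=f_m:=\Phi .
\]
By the $L^{p_1}$ estimate for lacunary series, the right-hand side of \eqref{false} is $O(N^{1/2})$. Only the term of index $l$ contributes to $\wh{G_\tau}(2^le_2)$. For $2^{-l}\le\tau\le2^{1-l}$ we therefore have
\[
\wh{G_\tau}(2^le_2)=\wh k(2^l\tau e_2,0,\dots,0)\int\Phi^m+O(2^{-l_0}).
\]
This is bounded away from zero if $l_0$ is large. So the left-hand side of \eqref{false} is at least $cN$, a contradiction for large $N$. \qed

\section{Concluding remarks}

Theorem \ref{thm1} and the bilinear result of \cite{Cen1} give the sharp size condition for the initial estimate of \cite{GHHP} in every degree of multilinearity. It is $L\log L$ for $m=2$, among Orlicz spaces, and $L^{2-2/m,\,2/m}$ for $m\ge3$, among all rearrangement invariant classes. Since $H^1$ contains every $L^{\tilde q}$ with $\tilde q>1$, Theorems \ref{thm2} and \ref{thm3} also show that for $n\ge2$ the condition $\Om\in H^1$ is sufficient if and only if $p>1$.

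Two questions are not settled here. When some $p_j$ equals $q'$, Theorem \ref{thm2} decides the Lorentz and Zygmund scales but does not identify the largest rearrangement invariant class; by parts (b) and (d), it is a proper subset of $L^{q,r}$. Also, the counterexample in Theorem \ref{thm3} uses two orthogonal directions, so it does not address $H^1$ kernels when $p=1$ and $n=1$.

\end{document}
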